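# Integrable and unitary representations of unitary Lie algebras at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao, Jing and Tan constructed and decomposed a vertex representation, of central charge $1/2$, of the unitary Lie algebra over a skew Laurent polynomial ring. We construct and classify the irreducible integrable highest weight modules of this algebra at every central charge, for an arbitrary abelian group and character, apart from one degenerate case with $\nu=2$. We determine which of them are unitary. For countable groups, we show that they exhaust the irreducible positive-energy modules that are integrable or unitary, without assuming finite multiplicities. For characters of infinite order we also decompose all tensor products.

## 1. Setting and earlier results

Let $G$ be an abelian group, $\sigma:G\to\mathbb C^\times$ a character, and $K=\ker\sigma$. Fix $\nu\ge2$ and put $d=\lfloor\nu/2\rfloor$, $i'=\nu+1-i$ and $\mathbb N=\{0,1,\dots\}$.

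Let $A=\mathbb C[G]$, with basis $e^\alpha$ and automorphism $Te^\alpha=\sigma(\alpha)e^\alpha$. Let $\mathcal R=\bigoplus_{m\in\mathbb Z} t^mA$, with $ft=t\,T(f)$. It has the $\mathbb C$-linear anti-involution $\bar t=-t$, $\overline{e^\alpha}=e^{-\alpha}$. We identify $A^*$ with the functions on $G$, and let $\varepsilon\in A^*$ be the indicator function of $K$.

The central extension $\widehat{\mathfrak{gl}}_\nu(\mathcal R)=\mathfrak{gl}_\nu(\mathcal R)\oplus\mathbb Cc$ is defined by the cocycle
$$(x\,t^mf,\ y\,g\,t^n)\longmapsto m\,\delta_{m+n,0}\operatorname{tr}(xy)\,\varepsilon(fg)\qquad(x,y\in\mathfrak{gl}_\nu,\ f,g\in A).$$
The unitary Lie algebra $\mathfrak L=\widehat{\mathfrak u}_\nu(\mathcal R,\bar{\ }\,)$ is the span of $c$ and the elements
$$u_{ij}(r)=E_{ij}r-E_{j'i'}\bar r\qquad(r\in\mathcal R).$$
The paper [CGJT] uses $E_{ij}r-E_{ji}\bar r$ instead. The two versions are conjugate by a unitary matrix $P$ with $P^{\mathsf T}P=(\delta_{i,j'})$.

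Grade $\mathfrak L$ by the degree in $t$. Let $\mathfrak t$ be the span of the elements $h_i=E_{ii}-E_{i'i'}$. All modules and submodules are graded, with $V=\bigoplus V_n$ and $\mathfrak L_mV_n\subset V_{n-m}$, and we ignore shifts of the grading. We call $n$ the energy, and we also write $c$ for the scalar by which $c$ acts.

- $V$ has **positive energy** if $V_n=0$ for $n\ll0$. Its lowest nonzero piece is then called $V_0$.
- $V$ is **integrable** if $\mathfrak t$ acts diagonalizably and every element of $\mathfrak L$ of nonzero $\mathfrak t$-weight acts locally nilpotently.
- Suppose $\sigma$ is unitary, meaning that its values have modulus one. Let $\dagger$ be the conjugate transpose, with $t^\dagger=t^{-1}$, $(e^\alpha)^\dagger=e^{-\alpha}$ and $c^\dagger=c$. This is the map $\tau$ of [CGJT]. Then $V$ is **unitary** if it has a positive definite Hermitian form for which $x^\dagger$ is adjoint to $x$.

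**Earlier results.** The main results of [CGJT] construct one module $M$ with $c=\frac12$, decompose it into irreducibles, and prove it unitary when $\sigma$ is unitary. Chen, Tan and Wang [CTW] placed this construction in a general lattice framework. Guo and Wang [GW] related restricted modules to quasi modules for vertex algebras.

There are stronger results for related algebras when $G=\mathbb Z$ and $q=\sigma(1)$ is not a root of unity.

- In type $A$, where there is no involution, Eswara Rao [R] and Chen, Li, Tan and Wang [CLTW] classified the irreducible integrable highest weight modules. The latter paper also gives fermionic realizations and tensor product rules.
- For orthogonal and symplectic algebras, Chen, Huang and Tan [CHT] decomposed Fock spaces by Howe duality.
- For $|q|\ne1$, Batistelli and Boyallian [BB] classified the quasifinite highest weight modules of orthogonal and symplectic algebras and realized them through infinite matrices. Finite multiplicities and a highest weight vector are hypotheses there, and $|q|\neq1$ excludes unitary $\sigma$.

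For finite $G$, the problem is essentially one about affine algebras. I know of no earlier classification of the integrable or of the unitary $\mathfrak L$-modules for general $(G,\sigma)$.

## 2. Results

**Throughout, we assume that $\nu\ge3$ or $\sigma^2\neq1$.** Some such restriction is needed. For $\nu=2$, $G=\mathbb Z/2$ and faithful $\sigma$, the algebra $\mathfrak L/\mathbb Cc$ is a loop algebra of $\mathfrak{sl}_2\times\mathfrak{sl}_2$, and $\mathfrak t$ lies in one factor.

Write $\mathfrak L_0=\mathfrak n_0^-\oplus\mathfrak h\oplus\mathfrak n_0^+$, where $\mathfrak n_0^\pm$ are the strictly triangular parts and $\mathfrak h$ is spanned by $c$ and the diagonal matrices. For $\lambda\in\mathfrak h^*$, let $L(\lambda)$ be the irreducible module generated by a vector of weight $\lambda$ that is killed by $\mathfrak n_0^+$ and $\mathfrak L_{>0}$.

Put $f^\flat=T\bar f$ and $\lambda_i(f)=\lambda(u_{ii}(f))$. In $\widehat{\mathfrak{gl}}_\nu(\mathcal R)$ define
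$$H_i(f)=(E_{ii}-E_{i+1,i+1})f\quad(0<i<\nu),\qquad H_0(f)=E_{\nu\nu}T^{-1}f-E_{11}f+\varepsilon(f)c.$$
To $\lambda$ we attach $\mu=(\mu_0,\dots,\mu_{\nu-1})\in(A^*)^\nu$ by
$$
\begin{aligned}
\mu_i(f)&=\lambda\big(H_i(f)+H_{\nu-i}(\bar f)\big)=\lambda_i(f)-\lambda_{i+1}(f)\qquad(0<i<\nu),\\
\mu_0(f)&=\lambda\big(H_0(f+f^\flat)\big)=\lambda_\nu(T^{-1}f)-\lambda_1(f)+2c\,\varepsilon(f).
\end{aligned}\tag{1}
$$
We also attach the function $\zeta=\frac1\nu\sum_i\lambda_i|_K$. It is odd, that is, $\zeta(-\kappa)=-\zeta(\kappa)$.

Let $\hat G=\operatorname{Hom}(G,\mathbb C^\times)$ and $X=\{\chi\in\hat G:\chi|_K=1\}$. Define an involution of $\{0,\dots,\nu-1\}\times\hat G$ by
$$\iota(0,\chi)=(0,\chi^{-1}\sigma^{-1}),\qquad\iota(i,\chi)=(\nu-i,\chi^{-1})\quad(i\ne0).$$
A **node** is an orbit $[i,\chi]$ of $\iota$. Let $\mathcal D$ be the set of nodes with $\chi\in X$. The **spin nodes** are $[d,\chi]$ with $\chi^2=1$ and, for even $\nu$, also $[d-1,\chi]$ with $\chi^2=1$.

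For $\xi=(i,\chi)$, let $\delta_\xi\in(A^*)^\nu$ have $\chi$ in position $i$ and zeros elsewhere. Put
$$
\omega_{[\xi]}=\begin{cases}
\delta_\xi+\delta_{\iota\xi}&\text{if $[\xi]$ is not a spin node},\\
\frac12(\delta_\xi+\delta_{\iota\xi})&\text{if }\xi=(d,\chi),\ \chi^2=1,\\
\delta_\xi+\delta_{\iota\xi}-\delta_{(d,\chi)}&\text{if }\xi=(d-1,\chi),\ \chi^2=1,\ \nu\text{ even}.
\end{cases}
$$

**Theorem A (integrable modules).**

1. $L(\lambda)$ is integrable if and only if $\mu=\sum_pa_p\omega_p$ for a finitely supported function $a:\mathcal D\to\mathbb N$. Every pair $(a,\zeta)$, with $\zeta:K\to\mathbb C$ odd, comes from exactly one $\lambda$. Write $L(a,\zeta)$ for this module.
2. $L(a,\zeta)$ has finite-dimensional energy spaces, and its central charge is
$$c=\frac12\sum_{p\text{ spin}}a_p+\sum_{p\text{ not spin}}a_p.\tag{2}$$
3. Every irreducible integrable positive-energy module with $V_0$ of at most countable dimension is some $L(a,\zeta)$.
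4. Let $V$ be irreducible and integrable, with $c\ne0$, and suppose that each $V_n$ has finite-dimensional $\mathfrak t$-weight spaces. Then $V$ is some $L(a,\zeta)$, or its twist by the automorphism $\vartheta:t\mapsto t^{-1},\ e^\alpha\mapsto e^{-\alpha},\ c\mapsto-c$.

**Theorem B (unitary modules).** Let $\sigma$ be unitary. The irreducible unitary positive-energy modules with $V_0$ of at most countable dimension are exactly the $L(a,\zeta)$ for which $\zeta$ is purely imaginary and $\chi$ is unitary whenever $a_{[i,\chi]}\ne0$.

The countability hypothesis holds automatically when $G$ is countable. In that case, for an irreducible positive-energy module, unitarity alone forces $2c\in\mathbb N$, integrability and finite-dimensional energy spaces.

**Theorem C (structure and tensor products).** Let $\sigma$ have infinite order. Then $\mathcal D$ is the vertex set of a disjoint union of Dynkin diagrams, one for each orbit $\{\chi^{\pm1}\sigma^n\}$ in $X$:

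| The orbit contains | Type |
|---|---|
| $\chi$ with $\chi^2=1$ | $B_\infty$ for odd $\nu$, $D_\infty$ for even $\nu$ |
| $\chi$ with $\chi^2\sigma=1$ | $C_\infty$ |
| neither | $A_\infty$ |

Let $\mathfrak g(\mathcal D)$ be the corresponding Kac–Moody algebra. The module $L(a,\zeta)$ is realized on the irreducible highest weight $\mathfrak g(\mathcal D)$-module with Dynkin labels $a$. Moreover,
$$L(a,\zeta)\otimes L(a',\zeta')\cong\bigoplus_{b}L(b,\zeta+\zeta')^{\oplus N_{aa'}^{b}},$$
where the $N_{aa'}^b$ are the tensor product multiplicities for $\mathfrak g(\mathcal D)$.

**Corollary D.** The modules $L(a,\zeta)$ with $c=\frac12$ are precisely the irreducible summands of the module $M$ of [CGJT], up to tensoring with one-dimensional modules and twisting by the automorphisms $e^\alpha\mapsto\chi(\alpha)e^\alpha$, where $\chi\in X$ and $\chi^2=1$.

For example, take $G=\mathbb Z$ with $\sigma$ of infinite order. At $c=\frac12$ there are two modules for odd $\nu$ and four for even $\nu$, and half of them occur in $M$. At each $c=1,\frac32,2,\dots$ there are continuous families.

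## 3. Reduction to highest weight modules

For $i\ne i'$ and odd $m$, the elements
$$E_{i'i}t^m,\qquad mc-h_i,\qquad E_{ii'}t^{-m}\tag{3}$$
form an $\mathfrak{sl}_2$-triple in $\mathfrak L$. For a positive-energy module, consider the following condition, which is implied by integrability.

**(N)** For every $i\ne i'$, each vector of $V_0$ is killed by a power of $E_{ii'}t^{-1}$.

Suppose (N) holds, $c$ is scalar and $\mathfrak t$ is diagonalizable. Then $c\pm h_i$ has eigenvalues in $\mathbb N$ on $V_0$ for $i\neq i'$, so **$V_0$ has finitely many $\mathfrak t$-weights**.

We use Dixmier's lemma: every endomorphism of an irreducible module of at most countable dimension over $\mathbb C$ is scalar.

**Proposition 1.** Let $V$ be irreducible of positive energy, with $V_0$ of at most countable dimension. If $V$ is integrable or unitary, then $V\cong L(\lambda)$ for some $\lambda$, and (N) holds.

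*Proof.* By the PBW theorem, $V_0$ is an irreducible $\mathfrak L_0$-module, so $c$ is scalar. Put $h=\operatorname{diag}(\nu+1-2i)_i\in\mathfrak t$. The eigenvalues of $\operatorname{ad}h$ are at least $2$ on $\mathfrak n_0^+$ and at most $-2$ on $\mathfrak n_0^-$. We first find a nonzero $\mathfrak h$-submodule $\Omega\subset V_0$ with
$$\mathfrak n_0^+\Omega=0,\qquad\Omega\cap\mathfrak n_0^-V_0=0.$$

If $V$ is integrable, take the eigenspace of $h$ in $V_0$ for an eigenvalue of largest real part.

If $V$ is unitary, then $\langle(c-h_i)v,v\rangle=\|E_{ii'}t^{-1}v\|^2\ge0$ for $v\in V_0$ and $i\ne i'$. Since $h_{i'}=-h_i$, the symmetric operator $h$ is bounded on $V_0$, say by $R$. Suppose $Y\in U(\mathfrak L_0)$ satisfies $[h,Y]=rY$ with $r>2R$. Choose real polynomials $P_k$ tending uniformly to $1$ on $[-R,R]$ and to $0$ on $[r-R,r+R]$. For $v,w\in V_0$ we have
$$\langle P_k(h)Yv,w\rangle=\langle P_k(h+r)v,Y^\dagger w\rangle.$$
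Passing to the limit gives $YV_0=0$. So all sufficiently long products of elements of $\mathfrak n_0^+$ kill $V_0$, and $\Omega=\{v\in V_0:\mathfrak n_0^+v=0\}$ is nonzero. It is orthogonal to $\mathfrak n_0^-V_0$, as required.

In both cases, a nonzero $\mathfrak h$-submodule $W\subset\Omega$ satisfies $V_0=W+\mathfrak n_0^-V_0$ by PBW, and so $W=\Omega$. Since $\mathfrak h$ is abelian, Dixmier's lemma gives $\dim\Omega=1$. Thus $V\cong L(\lambda)$.

It remains to prove (N) in the unitary case. The space $V_0$ is now spanned by $\mathfrak t$-weight vectors $w$. If $(c-h_i)w=\theta w$, then
$$\|(E_{ii'}t^{-1})^kw\|^2=k!\,\theta(\theta-1)\cdots(\theta-k+1)\|w\|^2.$$
Positivity forces $\theta\in\mathbb N$, and the norm vanishes for $k>\theta$. ∎

The next result is analogous to a theorem of Chari [C] for affine algebras.

**Proposition 2.** Under the hypotheses of Theorem A(4), $2c\in\mathbb Z$. If $c>0$, then $V$ has positive energy.

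*Proof.* The element $c$ has a homogeneous eigenvector, so it is scalar. Write $V_{n,\gamma}$ for the weight spaces and put $\gamma_i=\gamma(h_i)$. By (3), every weight satisfies $mc-\gamma_i\in\mathbb Z$ for all odd $m$ and $i\neq i'$. Hence $c$ and the $\gamma_i$ lie in $\frac12\mathbb Z$.

Assume $c>0$. If $\gamma_i>c$, the reflection attached to (3) with $m=1$ lowers the energy and replaces $\gamma_i$ by $2c-\gamma_i$, which has smaller absolute value. Repeating this, we reach a weight with all $|\gamma_i|\le c$. There are finitely many such $\gamma$. It therefore suffices to fix $\gamma$ and prove that $V_{n,\gamma}=0$ for $n\ll0$.

The operator $E_{1\nu}t^{-m}$ is injective on $V_{n,\gamma}$ when $m$ is odd and $mc>\gamma_1$. Choosing $m$ with $n+m\in\{0,1\}$, we find $B$ and $n_0$ such that $\dim V_{n,\gamma}\le B$ for all $n\le n_0$.

The elements $b_k=h_1t^{2k}$ preserve $\mathfrak t$-weights and satisfy $[b_k,b_l]=4kc\,\delta_{k+l,0}$. Suppose that $V_{n,\gamma}\ne0$ with $n\le n_0-12B$. In this space, choose a joint eigenvector $w$ of the commuting operators $b_{-k}b_k$ for $k=1,2,3$, with eigenvalues $\theta_k$. Then
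$$b_{-k}^jb_k^jw=\prod_{r=0}^{j-1}(\theta_k-4kcr)\,w,\qquad b_k^jb_{-k}^jw=\prod_{r=1}^{j}(\theta_k+4kcr)\,w.$$
So for each $k$ there is a sign $\eta$ such that $b_{-\eta k}^jb_{\eta k}^jw$ is a nonzero multiple of $w$ for all $j$. Two indices $k\ne l$ share the same sign. The vectors
$$b_{\eta k}^{\,lj}\,b_{\eta l}^{\,k(B-j)}w\qquad(0\le j\le B)$$
are then nonzero and have distinct eigenvalues for $b_{-k}b_k$. They all have energy $n-2\eta klB\le n_0$, which contradicts the bound $B$. ∎

## 4. Necessity of the dominance condition

**Proposition 3.** If $L(\lambda)$ satisfies (N), then $\mu=\sum_pa_p\omega_p$ for a finitely supported $a:\mathcal D\to\mathbb N$, and (2) holds.

Suppose for the moment that each $\mu_i$ is a finite linear combination $\sum_\chi m_i(\chi)\chi$ of characters. By (1), the coefficients are $\iota$-invariant. Hence $\mu=\sum a_p\omega_p$ with the unique coefficients
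$$
a_p=\begin{cases}
\frac12m_0(\chi)&p=[0,\chi],\ \chi^2\sigma=1,\\
2m_d(\chi)&p=[d,\chi],\ \chi^2=1,\ \nu\text{ odd},\\
m_{d-1}(\chi)+m_d(\chi)&p=[d,\chi],\ \chi^2=1,\ \nu\text{ even},\\
m_i(\chi)&\text{any other node }p=[i,\chi].
\end{cases}\tag{4}
$$
We must prove that such expansions exist, that all $a_p\in\mathbb N$, and that only nodes of $\mathcal D$ occur. We use a form of Garland's identity, as in the theory of Weyl modules [CP].

**Lemma 4.** Suppose that operators $\mathsf e$, $\mathsf f_k$ $(k\ge0)$ and $\mathsf h_k$ $(k\ge1)$ satisfy
$$[\mathsf f_j,\mathsf f_k]=0,\qquad[\mathsf e,\mathsf f_k]=\mathsf h_{k+1},\qquad[\mathsf h_j,\mathsf f_k]=-2\mathsf f_{j+k}.$$
If $\mathsf ev=0$, all $\mathsf h_kv\in\mathbb Cv$, and $\mathsf f_0^{n+1}v=0$, then $\mathsf f_nv\in\sum_{k<n}\mathbb C\,\mathsf f_kv$.

*Proof.* Give $\mathsf f_k$ degree $k$. Applying $\mathsf e$ to $\mathsf f_{k_0}\cdots\mathsf f_{k_r}v$ gives
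$$-2\sum_{i<j}\mathsf f_{k_i+k_j+1}\prod_{l\ne i,j}\mathsf f_{k_l}\,v$$
plus a combination of monomials with $r$ factors and degree at most $\sum k_l$. Hence $0=\mathsf e^n\mathsf f_0^{n+1}v$ equals $(-1)^nn!(n+1)!\,\mathsf f_nv$ plus a combination of the $\mathsf f_kv$ with $k<n$. ∎

*Proof of Proposition 3.* Let $V=L(\lambda)$, with highest weight vector $v$. In Steps 1–4 we assume that $G$ is finitely generated.

**Step 1: the $\mu_i$ vanish on an ideal $J\subset A$ of finite codimension.** Fix $\alpha\in G$. Apply Lemma 4 to the following elements. In the first row, the constant $b\neq0$ normalizes the root $\mathfrak{sl}_2$ of $\mathfrak o_\nu$.

| Index | $z$ | $\mathsf e$ | $\mathsf f_k$ |
|---|---|---|---|
| $0<i<\nu/2$ | $e^\alpha+e^{-\alpha}$ | $b\,u_{i,i+1}(z)$ | $u_{i+1,i}(z^k)$ |
| $i=\nu/2$ | $e^\alpha-e^{-\alpha}$ | $E_{d,d+1}z$ | $E_{d+1,d}z^{2k+1}$ |
| $i=0$ | $e^\alpha+(e^\alpha)^\flat$ | $E_{\nu1}tz$ | $E_{1\nu}z^kt^{-1}$ |

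In the first two rows, a power of $\mathsf f_0$ kills $v$ because $V_0$ has finitely many weights. In the third row this is (N).

The lemma gives a nonzero polynomial $P$ such that $v$ is killed by $u_{i+1,i}(P(z))$, $E_{d+1,d}P(z)$ or $E_{1\nu}P(z)t^{-1}$, respectively. Now apply $u_{i,i+1}(f)$ in the first two cases and $u_{\nu1}(tf)$ in the third. In each case the commutator gives
$$\mu_i(P(z)f)=0\qquad\text{for all }f\in A.$$
The remaining indices follow from $\mu_{\nu-i}(f)=\mu_i(\bar f)$. Multiplying over $i$, we get a nonzero Laurent polynomial $Q_\alpha$ such that every $\mu_i$ kills $Q_\alpha(e^\alpha)A$. Let $J$ be the sum of these ideals over a finite set of generators $\alpha$.

**Step 2: the indices $i\ne0$.** This step follows the usual reduction to evaluation modules (compare [NSS]).

Let $\mathfrak a$ be the Lie algebra of traceless matrices in $\mathfrak L_0$. Since $\mathfrak L_0$ is the sum of $\mathfrak a$ and a central subalgebra, $V_0$ is an irreducible highest weight $\mathfrak a$-module. For a bar-stable ideal $I\subset A$, put $\mathfrak a(I)=\mathfrak a\cap M_\nu(I)$ and $I^\pm=\{f\in I:\bar f=\pm f\}$.

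Choose a finite inversion-stable set $Z\subset\hat G$ that contains the zeros of $J$ and all $\chi$ with $\chi^2=1$. Let $I$ be its vanishing ideal, so that $I^k\subset J$ for some $k$. The diagonal part of $\mathfrak a(I^k)$ is spanned by the elements $H_i(f)+H_{\nu-i}(\bar f)$ with $f\in I^k$, and $\lambda$ kills these. By uniqueness of irreducible highest weight modules, $V_0$ is a module for the finite-dimensional Lie algebra $\mathfrak a/\mathfrak a(I^k)$. It has finitely many weights, so it is finite-dimensional by PBW.

The image of $\mathfrak a(I)$ is a nilpotent ideal, so it acts by scalars on this irreducible module. We claim that $[\mathfrak a,\mathfrak a(I)]=\mathfrak a(I)$, which shows that these scalars are zero.

For $\nu\ge3$, write $\mathfrak{sl}_\nu=\mathfrak o_\nu\oplus\mathfrak p$. Then $\mathfrak a(I)=(\mathfrak o_\nu\otimes I^+)\oplus(\mathfrak p\otimes I^-)$. The claim follows from $[\mathfrak o_\nu,\mathfrak o_\nu]=\mathfrak o_\nu$ and $[\mathfrak o_\nu,\mathfrak p]=\mathfrak p$.

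For $\nu=2$, we have $\mathfrak a(I)=h_1I^+\oplus E_{12}I^-\oplus E_{21}I^-$, and it suffices to show that $I^+\subset A^-I^-$. Let $I_0=AA^-$. Since $A/I_0=\mathbb C[G/2G]$, this is the vanishing ideal of $\{\chi:\chi^2=1\}$. Let $I_1$ be the vanishing ideal of the rest of $Z$, and write $1=g_0+g_1$ with $g_j\in I_j^+$. For $f\in I^+$ we get
$$f=g_0f+fg_1\in I_0^+I_1^+=A^-(A^-I_1^+)\subset A^-I^-.$$
This proves the claim.

Thus $V_0$ is a finite-dimensional irreducible module for $\mathfrak a/\mathfrak a(I)$. By evaluation, this Lie algebra is a product with one factor $\mathfrak{sl}_\nu$ for each pair $\chi\ne\chi^{-1}$ in $Z$, and one factor $\mathfrak o_\nu$ for each $\chi=\chi^{-1}$. So $\mu_i=\sum_\chi m_i(\chi)\chi$ for $i\ne0$.

If $\chi^2\ne1$, the $m_i(\chi)$ are Dynkin labels for $\mathfrak{sl}_\nu$. If $\chi^2=1$, then $m_i(\chi)$ is the value of the highest weight of the factor $\mathfrak o_\nu$ on $h_i-h_{i+1}$. For $\nu\ge3$, the simple coroots of $\mathfrak o_\nu$ are $h_i-h_{i+1}$ for $i<d$, together with $2h_d$ for odd $\nu$ or $h_{d-1}+h_d$ for even $\nu$. Hence all the numbers (4) with $i\ne0$ lie in $\mathbb N$, except possibly $a_{[1,\chi]}$ when $\nu=2$ and $\chi^2=1$.

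**Step 3: the index $0$.** Let $A^\flat=\{f\in A:f^\flat=f\}$. The elements $E_{\nu1}tf$, $H_0(f)$ and $E_{1\nu}ft^{-1}$, for $f\in A^\flat$, span a copy of $\mathfrak{sl}_2\otimes A^\flat$. Let $W$ be the irreducible quotient of the module that $v$ generates over this subalgebra.

By (N), $W$ is an integrable $\mathfrak{sl}_2$-module with weights bounded above, so it has finitely many weights. As in Step 2, it is killed by $\mathfrak{sl}_2\otimes(J\cap A^\flat)$ and is finite-dimensional. It is therefore also killed by $\mathfrak{sl}_2\otimes\sqrt{J\cap A^\flat}$, since this ideal equals its bracket with $\mathfrak{sl}_2$.

So $f\mapsto\lambda(H_0(f))$ is a finite sum of algebra homomorphisms $A^\flat\to\mathbb C$. Each extends to a character $\chi_j$, because $A$ is integral over $A^\flat$. By (1),
$$\mu_0=\sum_j(\chi_j+\chi_j^{-1}\sigma^{-1}).\tag{5}$$
Thus $a_{[0,\chi]}\in\mathbb N$ for all $\chi$.

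**Step 4: the remaining label for $\nu=2$.** Write $\mu_1=\phi+\psi$, where $\phi$ collects the terms with $\chi^2=1$. By Step 2, $V_0$ has a lowest weight vector, whose weight $\lambda'$ satisfies
$$\lambda_1'+\lambda_2'=\lambda_1+\lambda_2,\qquad\lambda_1'-\lambda_2'=\phi-\psi.$$
Hence $\lambda_1'=\lambda_2+\phi$ and $\lambda_2'=\lambda_1-\phi$.

Twist $V$ by the automorphism that exchanges the matrix indices $1$ and $2$. The lowest weight vector becomes a highest weight vector, and (N) still holds. The new functional $\mu_0$ is
$$\lambda_1'\circ T^{-1}-\lambda_2'+2c\,\varepsilon=\mu_0+\phi+\phi\circ T^{-1}.$$
By (5), its coefficients lie in $\mathbb N$. Since $\sigma^2\ne1$, no character $\chi$ with $\chi^2=1$ occurs in $\phi\circ T^{-1}$. The coefficient of such a $\chi$ is therefore $m_0(\chi)+m_1(\chi)=a_{[1,\chi]}$.

**Step 5: arbitrary $G$.** Let $G'$ run over the finitely generated subgroups of $G$, requiring $\sigma^2|_{G'}\ne1$ if $\nu=2$. Condition (N) passes to the irreducible quotient of the module generated by $v$ over the subalgebra defined by $G'$.

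Let $\varphi$ be one of the functions $2\mu_i$ with $i\ne\nu/2$, or, for even $\nu$, the function $\mu_{d-1}+\mu_d$. By Steps 1–4, $\varphi|_{G'}$ is a sum of exactly $\varphi(e^0)$ characters, counted with multiplicity.

Choose $G_0$ on which the number of distinct summands is largest. Characters are linearly independent, so for $G'\supset G_0$ each summand on $G_0$ extends to exactly one summand on $G'$, with the same multiplicity. These extensions are compatible, so $\varphi$ is a finite sum of characters of $G$.

Hence every $\mu_i$ is a linear combination of characters from a finite set $S$. Choose $G'$ such that restriction to $G'$ is injective on $\{1\}\cup\{\chi,\chi^2,\chi^2\sigma:\chi\in S\}$. For $\chi\in S$, the numbers (4) are the same for $G$ and for $G'$. So all $a_p$ lie in $\mathbb N$.

**Step 6: support and central charge.** By (1),
$$s:=\sum_i\mu_i=\lambda_\nu\circ(T^{-1}-1)+2c\,\varepsilon,\tag{6}$$
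so $s|_K$ is the constant $2c$. For $p=[i,\chi]$, the components of $\omega_p$ add up to one character if $p$ is a spin node, and to a sum of two characters otherwise. These characters have the form $\chi^{\pm1}\sigma^n$.

Since all $a_p\ge0$, linear independence of the characters of $K$ forces $\chi|_K=1$ whenever $a_p\neq0$. Evaluating $s$ at $e^0$ gives (2). ∎

## 5. Construction of the modules

We use homomorphisms to infinite matrices of the kind introduced by Kac and Radul [KR].

Let $\mathfrak a_\infty$ be the Lie algebra of $\mathbb Z\times\mathbb Z$ matrices with finitely many nonzero diagonals, extended by a central element $\mathbf k$ with cocycle
$$\Psi(x,y)=\sum_{k\le0<l}(x_{kl}y_{lk}-y_{kl}x_{lk}).$$
Denote the matrix units by $\mathsf E_{kl}$, and put $\alpha_k^\vee=\mathsf E_{kk}-\mathsf E_{k+1,k+1}+\delta_{k0}\mathbf k$. Label the standard basis vectors by $v_{i,n}=v_{i-n\nu}$, where $1\le i\le\nu$ and $n\in\mathbb Z$.

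For $\chi\in X$, define a representation of $M_\nu(\mathcal R)$ by
$$\pi_\chi(E_{ij}t^mf)\,v_{l,n}=\delta_{jl}\,(\chi\sigma^n)(f)\,v_{i,n+m}.$$
Put $\beta_\chi(e^\alpha)=\chi(\alpha)/(\sigma(\alpha)^{-1}-1)$ for $\alpha\notin K$, and $\beta_\chi(e^\alpha)=0$ for $\alpha\in K$.

**Lemma 5.** The formulas
$$\hat\pi_\chi(xt^mf)=\pi_\chi(xt^mf)+\delta_{m0}\operatorname{tr}(x)\beta_\chi(f)\mathbf k,\qquad\hat\pi_\chi(c)=\mathbf k$$
define a homomorphism $\widehat{\mathfrak{gl}}_\nu(\mathcal R)\to\mathfrak a_\infty$. It sends $\mathfrak n_0^++\mathfrak L_{>0}$ to strictly upper triangular matrices, and
$$\hat\pi_\chi(H_i(f))=\sum_n(\chi\sigma^n)(f)\,\alpha^\vee_{i-n\nu}\qquad(0\le i<\nu).\tag{7}$$

*Proof.* Central terms occur only for pairs $xt^mf$ and $ygt^{-m}$, and we may take $m>0$. Their bracket is
$$xy\,T^{-m}(fg)-yx\,fg+m\operatorname{tr}(xy)\varepsilon(fg)c,$$
while $\Psi$ takes the value $\operatorname{tr}(xy)\sum_{n=1-m}^0(\chi\sigma^n)(fg)$ on their images. So we need the identity
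$$\beta_\chi(T^{-m}f-f)+m\varepsilon(f)=\sum_{n=1-m}^0(\chi\sigma^n)(f).$$
For $f=e^\alpha$ with $\alpha\notin K$, this is a geometric sum. For $\alpha\in K$, both sides equal $m$. The case $m=1$ gives the central term in (7). The remaining assertions follow directly from the definition of $\pi_\chi$. ∎

If $\chi^2\sigma^r=1$ with $r\in\{0,1\}$, consider the bilinear form
$$(v_{i,n},v_{j,m})=(-1)^n\delta_{j,i'}\,\delta_{n+m,r}.\tag{8}$$
It is symmetric for $r=0$ and alternating for $r=1$. Under $\pi_\chi$, the adjoints of $E_{ij}$, $t$ and $e^\alpha$ are $E_{j'i'}$, $-t$ and $e^{-\alpha}$. So $\pi_\chi(\mathfrak L)$ preserves this form.

We now pull back the two standard fermionic Fock representations (see [K, Chapter 14] and [KWY]).

**Charged fermions.** The semi-infinite wedge space $\mathcal F$ is an $\mathfrak a_\infty$-module with $\mathbf k=1$. The vector $|k\rangle=v_k\wedge v_{k-1}\wedge\cdots$ is a highest weight vector, and $\alpha_l^\vee|k\rangle=\delta_{kl}|k\rangle$. Let $\mathcal F_\chi$ be the pullback of $\mathcal F$ to $\mathfrak L$. By (1) and (7), for $0\le i<\nu$ the vector $|i-n\nu\rangle$ has
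$$\mu=\delta_\xi+\delta_{\iota\xi},\qquad\xi=(i,\chi\sigma^n).$$
This realizes $\omega_p$ for every non-spin node $p\in\mathcal D$.

**Neutral fermions.** Let $\chi^2=1$. Let $\mathrm{Cl}$ be the Clifford algebra with relations $vw+wv=(v,w)$ for the form (8). This form pairs $v_k$ with $v_{\nu+1-k}$, so the dual basis is $v_k^*=\pm v_{\nu+1-k}$. Put
$$\mathcal S=\mathrm{Cl}\Big/\sum_{k\le d}\mathrm{Cl}\,v_k,$$
and let $\mathbf 1$ be the class of $1$. The orthogonal subalgebra of $\mathfrak a_\infty$ acts on $\mathcal S$ by
$$x\mapsto\frac12\sum_{k,l}x_{kl}\big(v_kv_l^*-\delta_{kl}1_{\{k\le0\}}\big),\qquad\mathbf k\mapsto\frac12.$$
Let $\mathcal S_\chi$ be the pullback to $\mathfrak L$.

For $k<l$, the two factors of $v_kv_l^*=\pm v_kv_{\nu+1-l}$ anticommute, and their indices add up to at most $\nu$. So this product kills $\mathbf 1$. A diagonal matrix $x$ acts on $\mathbf 1$ by $\frac12\sum_{k=1}^dx_{kk}$. Thus $\mathbf 1$ is a highest weight vector with half the weight of $|d\rangle$, and it has $\mu=\omega_{[d,\chi]}$.

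If $\nu=2d$, the same products kill $v_{d+1}\mathbf 1$: either one index is below $d$, or the product is $\pm v_d^2=0$. The weight of $v_{d+1}$ takes the value $1$ on $\alpha_{d+1}^\vee$, the value $-1$ on $\alpha_d^\vee$, and $0$ on the other $\alpha_k^\vee$. By (7), it adds
$$\delta_{(d-1,\chi)}+\delta_{\iota(d-1,\chi)}-2\delta_{(d,\chi)}$$
to $\mu$. So $v_{d+1}\mathbf 1$ is a highest weight vector with $\mu=\omega_{[d-1,\chi]}$.

All these vectors have $\zeta=0$, because $\hat\pi_\chi$ kills $\sum_iu_{ii}(e^\kappa)$ for $\kappa\in K$.

**Integrability.** Both $\mathcal F_\chi$ and $\mathcal S_\chi$ have bases of exterior monomials in particles and holes. A particle or hole with index $(i,n)$ has energy $|n|$ and a $\mathfrak t$-weight from a fixed finite set. There are at most $2\nu$ of them at each energy. Hence the energy spaces are finite-dimensional, and the $\mathfrak t$-weights at energy $n$ have size $O(1+\sqrt n)$.

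Let $x\in\mathfrak L$ have nonzero weight, and let $w$ be a monomial. The weight of $x^kw$ grows linearly in $k$, while its components have energy $O(k)$. So $x^kw=0$ for large $k$, and both modules are integrable.

**Proof of Theorem A.** The linear map $\lambda\mapsto(\mu,\zeta)$ is injective. Indeed, if $\mu=0$, then $c=0$ by (6). By (1), the $\lambda_i$ are then equal and $T$-invariant, hence supported on $K$, where they equal $\zeta$.

Given an odd function $\zeta$ on $K$, extend it by zero to $G$. It is $T$-invariant, so
$$xt^me^\alpha\mapsto\tfrac12\delta_{m0}\operatorname{tr}(x)\zeta(\alpha),\qquad c\mapsto0$$
defines a one-dimensional module $\mathbb C_\zeta$ with invariants $(0,\zeta)$.

Given $a$, tensor $\mathbb C_\zeta$ with $a_p$ copies of the Fock module realizing $\omega_p$, for every $p$. The product of the highest weight vectors has invariants $(\sum a_p\omega_p,\zeta)$. The corresponding $L(\lambda)$ is a subquotient of this tensor product, so it is integrable and has finite-dimensional energy spaces. With Proposition 3, this proves parts 1 and 2.

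Part 3 follows from Proposition 1. For part 4, twist by $\vartheta$ and reverse the grading if $c<0$. By Proposition 2 the module then has positive energy. Its lowest piece has finitely many weights, so it is finite-dimensional, and part 3 applies. ∎

## 6. Proof of Theorem B

Let $V$ be a unitary module as in the theorem. By Propositions 1 and 3, $V\cong L(a,\zeta)$. The elements $\sum_iu_{ii}(e^\kappa)$ are skew-adjoint, so $\zeta$ is purely imaginary.

For $x=u_{\nu\nu}(tf)$ and $g=ff^\dagger$, we have
$$[x,x^\dagger]=u_{\nu\nu}(T^{-1}g-g)+2\varepsilon(g)c.$$
Let $v$ be a highest weight vector of norm one. Equation (6) gives
$$s(ff^\dagger)=\|x^\dagger v\|^2\ge0.$$
Thus $s$ is a positive definite function on $G$, and in particular it is bounded. Each character occurring in $s$ is a linear combination of translates of $s$, so it is bounded and therefore unitary. By Step 6 of Section 4, if $a_{[i,\chi]}\ne0$ then some $\chi^{\pm1}\sigma^n$ occurs in $s$. So $\chi$ is unitary.

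Conversely, $\mathcal F$ and $\mathcal S$ have their standard positive definite forms, for which the adjoint of a matrix is its conjugate transpose. On $\mathcal S$ this is the form for which $v_k^*$ is adjoint to $v_k$.

If $\chi$ and $\sigma$ are unitary, then $\pi_\chi(t)$ and $\pi_\chi(e^\alpha)$ are unitary matrices, and $\beta_\chi(e^{-\alpha})$ is the complex conjugate of $\beta_\chi(e^\alpha)$. So $\hat\pi_\chi$ respects adjoints. The module $\mathbb C_\zeta$ is unitary when $\zeta$ is purely imaginary.

Hence the tensor product used in the proof of Theorem A is unitary, and its energy spaces are finite-dimensional and mutually orthogonal. Every submodule has an invariant orthogonal complement, so a highest weight vector generates an irreducible submodule. This realizes $L(a,\zeta)$ as a unitary module. ∎

## 7. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** In each orbit choose a representative $\chi$. If $\chi^2\in\sigma^{\mathbb Z}$, choose it so that $\chi^2=1$ or $\chi^2\sigma=1$. Only one of these is possible in a given orbit, because $\sigma$ has infinite order.

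Let $\mathfrak g_\chi\subset\mathfrak a_\infty$ be spanned by $\mathbf k$ and the matrices with finitely many nonzero entries. In the two special cases, require these matrices to preserve (8). The derived algebra of $\mathfrak g_\chi$ is the Kac–Moody algebra of the type listed in the theorem [K, §7.11].

Send the pair $(i,\chi\sigma^n)$ to $k=i-n\nu$. This identifies the nodes of the orbit with $\mathbb Z$ in type $A$. In the other types it identifies them with $\mathbb Z$ modulo $k\sim k^*$, where $k^*=\nu-k$ in types $B$ and $D$, and $k^*=-k$ in type $C$.

In type $A$ the simple coroots are the $\alpha_k^\vee$. In the other types they are $\eta_k=\alpha_k^\vee+\alpha_{k^*}^\vee$, except at one node, where the coroot is
$$\tfrac12\eta_0\quad(C),\qquad2\eta_d\quad(B),\qquad\eta_{d-1}+\eta_d\quad(D).$$
Comparing with (4) and (7), we see that the Dynkin labels of a highest weight vector are exactly the labels $a_p$ of its pullback.

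Take representatives $\chi_1,\dots,\chi_r$ of distinct orbits. Let $U=U_1\otimes\cdots\otimes U_r$, where $U_j$ is a finite tensor product of copies of $\mathcal F_{\chi_j}$ and, if it is defined, $\mathcal S_{\chi_j}$. Put $\mathfrak g=\bigoplus_j\mathfrak g_{\chi_j}$.

*Claim: $\mathfrak L$ and $\mathfrak g$ have the same invariant subspaces in $U$.*

The argument is of the kind used in [KR, KWY]. Fix $u\in U$ and a bandwidth. Because of normal ordering, there is a finite index window, which we take symmetric for the form (8) when there is one, such that every matrix of that bandwidth that vanishes in the window kills $u$. Truncating the matrices $\pi_{\chi_j}(x)$ therefore shows that $\mathfrak Lu\subset\mathfrak gu+\mathbb Cu$.

Conversely, fix $j$ and $n_0$. Characters are linearly independent, so for any $R\ge|n_0|$ there is an $f\in A$ with value $1$ at $\chi_j\sigma^{n_0}$ and value $0$ at every other point of
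$$\{(\chi_l\sigma^n)^{\pm1}:1\le l\le r,\ |n|\le R\}.$$
Take $R$ large and $x=u_{ik}(t^mf)$. For $l\ne j$, the matrix $\pi_{\chi_l}(x)$ vanishes in the window. In type $A$, the matrix $\pi_{\chi_j}(x)$ agrees in the window with the matrix unit sending $v_{k,n_0}$ to $v_{i,n_0+m}$. In the other types it agrees with that matrix unit minus its adjoint for (8). These matrices and $\mathbf k$ span $\mathfrak g_{\chi_j}$. Hence $\mathfrak gu\subset\mathfrak Lu+\mathbb Cu$, which proves the claim.

The $\mathfrak g$-module $U$ is unitary for the conjugate transpose, whether or not the $\chi_j$ are unitary. Its energy is bounded below and its energy spaces are finite-dimensional. So every submodule is a direct sum of irreducible highest weight $\mathfrak g$-modules. These remain irreducible over the derived algebra. By the claim, they are also irreducible highest weight $\mathfrak L$-modules, with the same labels and with $\zeta=0$.

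Every $a$ occurs in some such $U$: take a tensor product of the vectors $|k\rangle$, $\mathbf 1$ and $v_{d+1}\mathbf 1$. This gives the asserted realization of $L(a,0)$. The tensor product of two such realizations lies in another module of the form $U$, so it decomposes in the same way over $\mathfrak L$ and over $\mathfrak g$. Tensoring with $\mathbb C_\zeta$ and $\mathbb C_{\zeta'}$ completes the proof. ∎

**Proof of Corollary D.** By (2), $c=\frac12$ exactly when $a$ is the indicator function of one spin node. The twist by $\chi$ sends the spin nodes $[i,1]$ to $[i,\chi]$, and tensoring with $\mathbb C_\zeta$ supplies $\zeta$. It remains to identify the summands of $M$.

In the notation of [CGJT], $M_0$ is the regular module of the Clifford algebra on $\psi_1,\dots,\psi_\nu$. By formula (2.3) and Theorem 3.2 there, $2e_{ij}(0,\alpha)$ acts on $M_0$ as $\psi_i\psi_j$ for $i\ne j$. The element $2e_{ii}(0,\alpha)$ acts as $0$ for $\alpha\in K$, and otherwise as
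$$\frac{1+\sigma(\alpha)}{1-\sigma(\alpha)}=\beta_1(e^\alpha-e^{-\alpha}).$$
In an orthonormal basis, these are also the formulas for the action on the lowest piece of $\mathcal S_1$.

An irreducible positive-energy module is determined by its lowest piece, and $M_0$ contains every spin or half-spin module of $\mathfrak o_\nu$. So the irreducible summands of $M$ given by [CGJT, Theorem 3.5] are, up to isomorphism, exactly the modules attached to the spin nodes $[i,1]$ with $\zeta=0$. ∎
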